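\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\title[Odd perturbations of the variable-speed kink]{A short proof of asymptotic stability for odd perturbations of the variable-speed $\phi^4$ kink}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Snelson's theorem that the stationary kink of the $\phi^4$ model with nearly constant propagation speed is asymptotically stable under odd perturbations in the energy space. The constant-speed theorem of Kowalczyk, Martel, and Mu\~noz is recovered as a special case. The new observation is that, orthogonally to the internal mode, coercivity of the virial form follows from one application of the Cauchy--Schwarz inequality and one integral that can be evaluated in closed form. The proof therefore needs no numerical integration, no Darboux transformation, and no virial estimate at a second scale.
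\end{abstract}
\maketitle

\section{Introduction}

The $\phi^4$ model on the line, in a medium with propagation speed $c(x)>0$, is the equation
\[
\partial_t^2\phi-c^2(x)\partial_x^2\phi=\phi-\phi^3,\qquad (t,x)\in\R\times\R .
\]
For $c\equiv1$ it has the stationary solution $H(x)=\tanh(x/\sqrt2)$, called the \emph{kink}. Henry, Perez, and Wreszinski \cite{HPW} proved that $H$ is orbitally stable, and Kowalczyk, Martel, and Mu\~noz \cite{KMM} proved that it is asymptotically stable under odd perturbations in the energy space. Snelson \cite{Sn} extended the latter result to even speeds close to $1$. Our purpose is to give a simpler, self-contained proof of his theorem.

As in \cite{Sn}, we use the variable $y=\int_0^x\dd r/c(r)$. Then $\Phi(t,y)=\phi(t,x(y))$ solves
\begin{equation}\label{e:Phi}
\partial_t^2\Phi-\partial_y^2\Phi+b(y)\partial_y\Phi=\Phi-\Phi^3,
\end{equation}
where $b(y)=c'(x(y))$ is odd. The first result supplies the kink.

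\begin{theorem}[\cite{Sn}]\label{t:exist}
Let $b$ be odd and continuous, with $|b(y)|\le\delta e^{-\sqrt2|y|}$ and $\delta$ sufficiently small. Then \eqref{e:Phi} has an odd stationary solution $K$ with $|K-H|+|K'-H'|\lesssim\delta e^{-\sqrt2|y|}$.
\end{theorem}

Writing $(\Phi,\partial_t\Phi)=(K+\vp_1,\vp_2)$ leads to
\begin{equation}\label{e:perturb}
\begin{cases}
\partial_t\vp_1=\vp_2,\\
\partial_t\vp_2=\partial_y^2\vp_1-b\,\partial_y\vp_1-(3K^2-1)\vp_1-3K\vp_1^2-\vp_1^3 .
\end{cases}
\end{equation}
The main theorem is the following.

\begin{theorem}\label{t:main}
There exist $\delta,\eps_0>0$ with the following property. Let $b$ and $K$ be odd continuous functions with
\begin{equation}\label{e:hyp}
|b(y)|+|K(y)-H(y)|\le\delta e^{-\sqrt2|y|}.
\end{equation}
If $\vp^{in}\in H^1\times L^2$ is odd and $\|\vp^{in}\|_{H^1\times L^2}<\eps_0$, then the solution $(\vp_1,\vp_2)$ of \eqref{e:perturb} with initial data $\vp^{in}$ is global in $H^1\times L^2$, and for every bounded interval $I\subset\R$,
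\[
\lim_{t\to\pm\infty}\|(\vp_1,\vp_2)(t)\|_{H^1(I)\times L^2(I)}=0 .
\]
\end{theorem}

Together with Theorem \ref{t:exist}, this contains the main theorem of \cite{Sn}, without the hypothesis $|b'|\lesssim\delta$ made there. The case $b=0$, $K=H$ is the theorem of \cite{KMM}. We never use the equation of $K$ in proving Theorem \ref{t:main}, and \eqref{e:hyp} is unchanged under $b\mapsto-b$, so the sign convention for the drift in \eqref{e:perturb} is immaterial.

To remove square roots, we substitute $(\sqrt2\,t,\sqrt2\,y)$ for $(t,y)$ from now on, and keep the same names for $H$, $K$, $\delta$, and the rescaled drift $\sqrt2\,b(\sqrt2\,y)$. Set
\[
H=\tanh y,\qquad s=\sech y,\qquad Y=sH,\qquad \mathcal L=-\partial_y^2+4-6s^2 .
\]
The function $Y$, which satisfies $\mathcal LY=3Y$, is the \emph{internal mode}. With $\vp=\vp_1$ and dots for time derivatives, \eqref{e:perturb} and \eqref{e:hyp} become
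\begin{gather}
\ddot\vp+\mathcal L_K\vp=-N,\qquad N=6K\vp^2+2\vp^3,\qquad \mathcal L_K=\mathcal L+b\,\partial_y+d,\label{e:vp}\\
|b|+|K-H|\le\delta e^{-2|y|},\label{e:decay}
\end{gather}
where $d=6(K^2-H^2)$. We identify odd functions with functions on $\R_+=(0,\infty)$ that satisfy the Dirichlet condition at $0$. Unless limits are shown, integrals are over $\R_+$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\R_+)$. The constants in $\lesssim$ and $O(\cdot)$, and those denoted by $C$, are absolute.

Let us recall the existing proofs. Each splits $\vp$ into an internal oscillation $z(t)$ and a remainder $u$, and shows that $|z|^4$ and a local energy of $u$ are integrable in time. In \cite{KMM}, this comes from the coercivity of a quadratic form that couples $u$ and $z^2$. The weight is specially chosen, and the verification relies on numerically computed constants. The proof in \cite{Sn} quotes that coercivity and perturbs each of its ingredients. For constant speed, Kowalczyk and Martel \cite{KM} gave a proof without numerics, which is the closest to ours. They bound $z$ by a separate functional, at the price of a very flat virial weight. Their first virial estimate leaves a local norm of $u$ uncontrolled. They recover it by applying two Darboux transformations, regularizing, proving a second virial estimate at another scale, and transferring the result back to $u$.

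We show that this second stage is unnecessary, because the first virial form is already coercive. As the weight flattens, the form tends to
\[
\|w'\|^2-\int 6y\,s^2H\,w^2,\qquad w(0)=0,\quad \langle w,Y\rangle=0 .
\]
Since $Y=-s'$, the constraint says that $w'$ is orthogonal to $s$. This improves the trivial bound $w(y)^2\le y\|w'\|^2$ to
\[
w(y)^2\le\big(y-\theta(y)^2\big)\|w'\|^2,\qquad\theta(y)=\int_0^ys .
\]
The integral of $y-\theta^2$ against $6y\,s^2H$ equals $6\log2+\frac{21}2-\frac34\pi^2-\frac{21}4\zeta(3)=0.945\ldots$, which is less than $1$. This is Lemma \ref{l:key}, and it is the new ingredient of the paper. It can be viewed as a constrained version of Bargmann's criterion \cite{B}. Since no derivative of the equation is taken, the variable coefficients can then be placed in a single localized error term.

The remaining ingredients are adapted from earlier work, and we prove them in full. The spectral decomposition, the energy argument, and the virial functional follow \cite{KMM,Sn}. The exponential weight and the cubic estimate \eqref{e:cubic} come from \cite[Claim 1]{KMM2}. The functional $\mathcal J$ in Lemma \ref{l:J} is a complex form of the one in \cite[Proposition 2]{KM}. The function $g$ in Lemma \ref{l:g} is due to Segur \cite{Se}, and its coupling constant was evaluated explicitly in \cite{DM}. Apart from two classical Fourier formulas, we quote only the spectrum of $\mathcal L$, the min-max principle, and local well-posedness.

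We close with some related results. Radiative damping of a bound state through a nonlinear Fermi golden rule goes back to Sigal \cite{Sig} and Soffer and Weinstein \cite{SW}. The Darboux method applies to general classes of constant-coefficient models, which our explicit computation does not cover. Besides \cite{KM}, see \cite{KMMV} for kinks without internal modes, \cite{CM} for odd perturbations with several internal modes, and \cite{CLY} for moving kinks with one internal mode and no threshold resonance. Linear and orbital stability for more general variable coefficients are studied in \cite{AS}.

\section{Existence of the kink}\label{s:stat}

\begin{proof}[Proof of Theorem \textup{\ref{t:exist}}]
In the rescaled variables, $K=H+h$ is stationary if and only if
\begin{equation}\label{e:h}
\mathcal Lh=-b(H'+h')-6Hh^2-2h^3 .
\end{equation}
Let $X$ be the space of $h\in C^1([0,\infty))$ with $h(0)=0$ and $\|h\|_X:=\sup e^{2y}(|h|+|h'|)<\infty$. The functions $s^2$ and $Z=s^2\int_0^ys^{-4}$ solve $\mathcal Lv=0$ and have Wronskian $1$. Moreover, $Z(0)=0$ and $|Z|+|Z'|\lesssim e^{2y}$. Hence
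\[
\mathcal Gf(y)=s^2(y)\int_0^yZf+Z(y)\int_y^\infty s^2f
\]
satisfies $\mathcal L\mathcal Gf=f$ and $\|\mathcal Gf\|_X\lesssim\sup e^{4y}|f|$ for continuous $f$. Let $\mathcal Th$ be the result of applying $\mathcal G$ to the right side of \eqref{e:h}. On the ball $\|h\|_X\le r\le1$,
\[
\|\mathcal T0\|_X\lesssim\delta,\qquad\|\mathcal Th_1-\mathcal Th_2\|_X\lesssim(\delta+r)\|h_1-h_2\|_X .
\]
For $r$ small, and then $\delta$ small, $\mathcal T$ is a contraction of this ball, and its fixed point satisfies $\|h\|_X\lesssim\delta$. The odd extension of $H+h$ is the required solution.
\end{proof}

Since $Z$ is unbounded, every solution of \eqref{e:h} in the ball is a fixed point of $\mathcal T$. Thus $K$ is the same kink as in \cite{Sn}.

\section{Spectrum of the linearized operator}\label{s:spec}

We use the classical fact that, on odd functions, the spectrum of $\mathcal L$ is $\{3\}\cup[4,\infty)$, with $3$ a simple eigenvalue; see \cite{NU}. Let $p=\exp(-\int_0^yb)=1+O(\delta)$ and $\langle f_1,f_2\rangle_p=\int pf_1f_2$. The operator $\mathcal L_K$, with domain $H^2(\R_+)\cap H^1_0(\R_+)$, is self-adjoint for $\langle\cdot,\cdot\rangle_p$. Its quadratic form is
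\[
Q(v)=\int p\left((v')^2+(6K^2-2)v^2\right).
\]

\begin{lemma}\label{l:spec}
If $\delta$ is sufficiently small, then $Q(v)\gtrsim\|v\|_{H^1}^2$ on $H^1_0(\R_+)$. Moreover, $\mathcal L_K$ has a real eigenfunction $\bar Y$, with eigenvalue $\mu^2$ and $\mu>0$, such that
\[
|\mu^2-3|\lesssim\delta,\qquad\|\bar Y\|_{H^1}\lesssim1,\qquad|\bar Y-Y|\lesssim\delta e^{-y/2}.
\]
\end{lemma}

\begin{proof}
The form $Q_0$ of $\mathcal L$ satisfies $Q_0(v)\ge3\|v\|^2$ and $Q_0(v)\ge\|v'\|^2-2\|v\|^2$, so $2Q_0(v)\ge\|v\|_{H^1}^2$. By \eqref{e:decay}, it follows that $Q(v)=(1+O(\delta))Q_0(v)$. This proves the first claim. It also shows that the first two min-max values of $\mathcal L_K$ are $3+O(\delta)$ and $4+O(\delta)$. As they are distinct, the first is an eigenvalue $\mu^2$ \cite[Section XIII.1]{RS}.

Write a corresponding eigenfunction as $\bar Y=\gamma Y+v$ with $\langle v,Y\rangle=0$. Then
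\[
(\mathcal L-3)v=(\mu^2-3-d)\bar Y-b\bar Y' .
\]
Since $\mathcal L-3\ge1$ on $Y^\perp$, we get $\|v\|_{H^2}\lesssim\delta(|\gamma|+\|v\|_{H^1})$. Hence $\gamma\ne0$, and after normalizing $\gamma=1$ we have $\|v\|_{H^2}\lesssim\delta$. In particular, $|v|+|v'|\lesssim\delta$. With $\kappa=\sqrt{4-\mu^2}\ge\frac34$, the odd extension of $v$ solves
\[
-v''+\kappa^2v=6s^2v+(\mu^2-3)Y-d\bar Y-b\bar Y'=O(\delta e^{-|y|})\qquad\text{on }\R .
\]
Convolution with $e^{-\kappa|y|}/(2\kappa)$ gives $|v|\lesssim\delta e^{-|y|/2}$.
\end{proof}

\section{Orbital stability and decomposition}\label{s:orbit}

Equation \eqref{e:vp} is the free Klein--Gordon equation with a source given by a continuous polynomial map $H^1\to L^2$. By the standard theory \cite[Chapters 4 and 6]{CH}, it is locally well posed in $H^1\times L^2$, solutions continue while this norm stays bounded, and $H^2\times H^1$ regularity persists. Oddness persists by uniqueness. The differential identities below are computed for $H^2\times H^1$ data. In integrated form they involve only quantities continuous on $H^1\times L^2$, so they hold in general by density.

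\begin{proposition}\label{p:orbit}
If $\delta$ and $\eps:=\|(\vp,\dot\vp)(0)\|_{H^1\times L^2}$ are sufficiently small, then $\vp$ is global, and $\|(\vp,\dot\vp)(t)\|_{H^1\times L^2}\lesssim\eps$ for all $t\in\R$.
\end{proposition}

\begin{proof}
The energy $\int p\dot\vp^2+Q(\vp)+\int p(4K\vp^3+\vp^4)$ is conserved. By Lemma \ref{l:spec} and the embedding $H^1\subset L^\infty$, it is comparable to $\|(\vp,\dot\vp)\|_{H^1\times L^2}^2$ as long as this norm is small. A continuity argument gives the result.
\end{proof}

The rest of the proof uses one small parameter $\eta\in(0,\frac1{16}]$, which is fixed in Section \ref{s:conclusion}. We assume throughout that $\eta$ is sufficiently small and that
\[
\delta\le\eta^3,\qquad\eps\le\eta^3 .
\]
Define
\[
a=\frac{\langle\vp,\bar Y\rangle_p}{\langle\bar Y,\bar Y\rangle_p},\qquad
n=\frac{\langle N,\bar Y\rangle_p}{\langle\bar Y,\bar Y\rangle_p},\qquad
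u=\vp-a\bar Y,\qquad z=a+\frac i\mu\dot a .
\]
Then $\langle u,\bar Y\rangle_p=0$ and $\ddot a+\mu^2a=-n$, that is,
\begin{equation}\label{e:z}
\dot z=-i\mu z-\frac i\mu n .
\end{equation}
By Proposition \ref{p:orbit},
\begin{equation}\label{e:small}
|z|+\|u\|_{H^1}+\|u\|_{L^\infty}+\|\dot u\|\lesssim\eps\le\eta^3 .
\end{equation}

We measure $u$ by the quantities $D(t)$ and $E(t)$, where
\[
w=e^{-\eta y}u,\qquad D=\|w_y\|,\qquad E=\int e^{-3\eta y}\left(\dot u^2+u_y^2+u^2\right).
\]
Since $w(0)=0$, we have $|w|\le\sqrt y\,D$. Together with $u_y=e^{\eta y}(w_y+\eta w)$, this gives
\begin{equation}\label{e:local}
\int e^{-y/4}(u_y^2+u^2)\lesssim D^2,\qquad
\int e^{-3\eta y}(u_y^2+u^2)\lesssim\eta^{-2}D^2,\qquad
\int e^{-2\eta y}|u|\lesssim\eta^{-3/2}D .
\end{equation}

The next lemma shows that $u$ solves the constant-speed equation up to a localized source.

\begin{lemma}\label{l:u}
We have
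\begin{equation}\label{e:u}
\ddot u+\mathcal Lu+6Hu^2+2u^3=F,\qquad F=-6a^2HY^2+n\bar Y+F_1,
\end{equation}
where
\begin{equation}\label{e:F}
\|e^{y/4}F_1\|\lesssim\eta^3(a^2+D),\qquad|n|+\|e^{y/4}F\|\lesssim a^2+\eta^3D .
\end{equation}
\end{lemma}

\begin{proof}
Expanding $N$ in the equation $\ddot u+\mathcal L_Ku=-N+n\bar Y$ gives \eqref{e:u} with
\[
-F_1=bu_y+du+6(K-H)u^2+6a^2(K\bar Y^2-HY^2)+12Ka\bar Yu+2\left((a\bar Y+u)^3-u^3\right).
\]
By \eqref{e:decay}, \eqref{e:small}, and Lemma \ref{l:spec},
\[
|F_1|\lesssim\eta^3e^{-y/2}\left(a^2+|u|+|u_y|\right),\qquad
|n|\lesssim\int e^{-y/2}\vp^2\lesssim a^2+\eta^3\int e^{-y/2}|u| .
\]
The first bound in \eqref{e:local} now yields \eqref{e:F}.
\end{proof}

\section{Virial estimates}\label{s:vir}

We begin with the inequality on which the proof rests.

\begin{lemma}\label{l:key}
Let $\theta(y)=\int_0^ys\in[0,\frac\pi2)$.

\textup{(a)} For every $w\in H^1_0(\R_+)$ and $y>0$,
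\[
|w(y)|\le\big(y-\theta(y)^2\big)^{1/2}\|w'\|+\theta(y)\,|\langle w,Y\rangle| .
\]

\textup{(b)} The number $\Lambda:=\int6y\,s^2H\,(y-\theta^2)\dd y$ satisfies $\Lambda<0.99$.
\end{lemma}

\begin{proof}
(a) Since $Y=-s'$, we have $\langle w,Y\rangle=\langle w',s\rangle$. Therefore
\[
w(y)=\big\langle\mathbf 1_{(0,y)}-\theta(y)s,\,w'\big\rangle+\theta(y)\langle w,Y\rangle .
\]
Because $\|s\|=1$, we have $\|\mathbf 1_{(0,y)}-\theta(y)s\|^2=y-\theta(y)^2$. Now apply the Cauchy--Schwarz inequality.

(b) Using $6s^2H=-3(s^2)'$ and integrating by parts,
\[
\Lambda=6\int ys^2-3\int\theta^2s^2-6\int y\theta s^3 .
\]
The first integral is $\int(1-H)=\log2$. In the other two we use $s=\cos\theta$ and $\mathrm d\theta=s\dd y$. The second is $\int_0^{\pi/2}\theta^2\cos\theta\dd\theta=\frac{\pi^2}4-2$. By Fubini's theorem, the third is
\begin{align*}
\int_0^\infty\int_{\theta(y)}^{\pi/2}r\cos^2r\dd r\dd y
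&=\frac14\int_0^{\pi/2}\left(\frac{\pi^2/4-\theta^2}{\cos\theta}-2\theta\sin\theta-\cos\theta\right)\mathrm d\theta\\
&=\frac14\int_0^{\pi/2}\frac{r(\pi-r)}{\sin r}\dd r-\frac34
=\sum_{j\text{ odd}}\frac1{j^3}-\frac34 .
\end{align*}
The last step uses the sine series $r(\pi-r)=\frac8\pi\sum_{j\text{ odd}}j^{-3}\sin jr$ and the identity $\int_0^{\pi/2}\frac{\sin jr}{\sin r}\dd r=\frac\pi2$ for odd $j\geq 1$. Termwise integration is allowed because $|\sin jr|\le j\sin r$ on $[0,\frac\pi2]$. Keeping the terms $j=1,3,5$, we conclude that
\[
\Lambda=6\log2+\frac{21}2-\frac{3\pi^2}4-6\sum_{j\text{ odd}}\frac1{j^3}<4.16+10.5-7.4-6.27=0.99 .\qedhere
\]
\end{proof}

Define
\[
\psi=\frac{1-e^{-2\eta y}}{2\eta},\qquad Su=\psi u_y+\frac12\psi'u,\qquad\mathcal I=\langle Su,\dot u\rangle .
\]

\begin{lemma}\label{l:I}
We have $\dot{\mathcal I}\le-\frac1{200}D^2+C|z|^4$.
\end{lemma}

\begin{proof}
No boundary terms arise below, since $\psi$ and $u$ vanish at $0$. From $\langle S\dot u,\dot u\rangle=0$ and \eqref{e:u},
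\begin{equation}\label{e:Idot}
-\dot{\mathcal I}=\langle\mathcal Lu,Su\rangle+\langle6Hu^2+2u^3,Su\rangle-\langle F,Su\rangle .
\end{equation}

For the first term, we integrate by parts and use $\psi'=e^{-2\eta y}$ and $\int e^{-2\eta y}(u_y^2-\eta^2u^2)=D^2$:
\[
\langle\mathcal Lu,Su\rangle=\int\psi'u_y^2-\frac14\int\psi'''u^2-6\int\psi s^2Hu^2=D^2-6\int\frac\psi{\psi'}s^2Hw^2 .
\]
The orthogonality of $u$ reads $\langle w,pe^{\eta y}\bar Y\rangle=0$, and Lemma \ref{l:spec} gives $|pe^{\eta y}\bar Y-Y|\lesssim\eta e^{-y/4}$. Since $|w|\le\sqrt y\,D$, it follows that $|\langle w,Y\rangle|\lesssim\eta D$. By Lemma \ref{l:key}(a),
\[
w^2\le\left(y-\theta^2+C\eta(1+y)\right)D^2 .
\]
Also, $\psi/\psi'\le ye^{2\eta y}\le y+2\eta y^2e^{y/8}$. As $s^2\lesssim e^{-2y}$, we obtain
\begin{equation}\label{e:coercive}
\langle\mathcal Lu,Su\rangle\ge(1-\Lambda-C\eta)D^2 .
\end{equation}

For the second term, the bound $\psi s^2\lesssim\psi'$ gives
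\[
\langle6Hu^2+2u^3,Su\rangle=\int(\psi'H-2\psi s^2)u^3+\frac12\int\psi'u^4\ge-CP,
\]
where $P=\int e^{-2\eta y}|u|^3=\int e^{\eta y}|w|^3$. Integration by parts and the Cauchy--Schwarz inequality yield
\[
\eta P=-3\int e^{\eta y}|w|ww_y\le3\left(\int e^{-2\eta y}u^4\right)^{1/2}D\le3\|u\|_{L^\infty}^{1/2}P^{1/2}D .
\]
Hence, by \eqref{e:small},
\begin{equation}\label{e:cubic}
P\le9\eta^{-2}\|u\|_{L^\infty}D^2\lesssim\eta D^2 .
\end{equation}

For the third term, $|Su|\le y|u_y|+|u|$, so \eqref{e:local} and \eqref{e:F} imply
\[
|\langle F,Su\rangle|\le\|e^{y/4}F\|\,\|e^{-y/4}Su\|\lesssim(a^2+\eta^3D)D .
\]
Inserting these bounds in \eqref{e:Idot} and using Lemma \ref{l:key}(b), we get $-\dot{\mathcal I}\ge(\frac1{100}-C\eta)D^2-Ca^2D$. The lemma follows from Young's inequality.
\end{proof}

We turn to the internal mode. The source $a^2HY^2$ in \eqref{e:u} oscillates at frequency $2\mu$, and $4\mu^2\approx12$ lies in the continuous spectrum. The next lemma is the Fermi golden rule: this source does excite the corresponding wave.

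\begin{lemma}\label{l:g}
Let $k=\sqrt8$ and $g=(2+s^2)\sin ky+kH\cos ky$. Then $\mathcal Lg=12g$, $\langle Y,g\rangle=0$, and $\Gamma:=-6\langle HY^2,g\rangle>0$.
\end{lemma}

\begin{proof}
The equation follows by differentiation, using $H'=s^2$ and $(s^j)''=j^2s^j-j(j+1)s^{j+2}$. Since $g(0)=0$, it implies $12\langle Y,g\rangle=\langle\mathcal LY,g\rangle=3\langle Y,g\rangle$, so $\langle Y,g\rangle=0$.

Let $c_j=\int s^j\cos ky$. The formula for $(s^j)''$ gives $j(j+1)c_{j+2}=(j^2+8)c_j$, so $c_4=2c_2$ and $c_6=\frac{12}5c_2$. We have
\[
HY^2(2+s^2)=-\left(s^2-\tfrac14s^4-\tfrac16s^6\right)',\qquad H^2Y^2=s^2-2s^4+s^6 .
\]
Therefore $\langle HY^2,g\rangle=k(2c_2-\frac94c_4+\frac56c_6)=-\frac k2c_2$. Finally, the Fourier transform of $\sech^2$ gives $c_2=\frac{\pi k}{2\sinh(\pi k/2)}>0$.
\end{proof}

We test $u$ against $g$, using the same weight as in the virial functional. Set
\[
G=e^{-2\eta y}g,\qquad m=\langle u,G\rangle,\qquad\xi=\dot m-2i\mu m,
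\]
and
\[
\mathcal J=\operatorname{Re}\left[\bar z^2\xi+\frac{i\Gamma}{4\mu}\left(z\bar z^3+\frac14\bar z^4\right)\right],
\]
where $\bar z$ is the complex conjugate of $z$. Since $g$ is bounded, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:xi}
|\xi|\lesssim\eta^{-1/2}E^{1/2}.
\end{equation}

\begin{lemma}\label{l:J}
We have $\dot{\mathcal J}\ge\frac\Gamma4|z|^4-C\sqrt\eta\left(|z|^4+D^2+\eta^2E\right)$.
\end{lemma}

\begin{proof}
We first show that $m$ is a forced oscillator:
\begin{equation}\label{e:m}
\ddot m+4\mu^2m=\Gamma a^2+R,\qquad|R|\lesssim\sqrt\eta\,(a^2+D).
\end{equation}
Since $(\mathcal L-12)G=4\eta e^{-\eta y}(e^{-\eta y}g)'$, pairing \eqref{e:u} with $G$ gives
\[
\ddot m+4\mu^2m=4\eta\langle w_y,e^{-\eta y}g\rangle+\langle(4\mu^2-12)u-6Hu^2-2u^3,G\rangle+\langle F,G\rangle .
\]
The first term on the right is $O(\sqrt\eta\,D)$, because $\|e^{-\eta y}g\|\lesssim\eta^{-1/2}$. The second is $O(\eta^3\int e^{-2\eta y}|u|)=O(\eta^{3/2}D)$, by Lemma \ref{l:spec}, \eqref{e:small}, and \eqref{e:local}. For the third, $|G-g|\lesssim\eta y$, so Lemmas \ref{l:spec} and \ref{l:g} give
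\[
-6\langle HY^2,G\rangle=\Gamma+O(\eta),\qquad\langle\bar Y,G\rangle=O(\eta).
\]
With \eqref{e:F}, this shows that $\langle F,G\rangle=\Gamma a^2+O(\eta(a^2+D))$, and \eqref{e:m} is proved.

Equivalently, $\dot\xi=-2i\mu\xi+\Gamma a^2+R$. Combining this with \eqref{e:z},
\begin{align*}
\frac d{dt}(\bar z^2\xi)&=\Gamma a^2\bar z^2+\bar z^2R+O(|z||n||\xi|),\\
\frac d{dt}\left(z\bar z^3+\frac14\bar z^4\right)&=i\mu(2z\bar z^3+\bar z^4)+O(|z|^3|n|).
\end{align*}
Since $2a=z+\bar z$, we have $4a^2\bar z^2=|z|^4+2z\bar z^3+\bar z^4$. The oscillating terms therefore cancel in $\dot{\mathcal J}$, leaving
\[
\dot{\mathcal J}=\frac\Gamma4|z|^4+O\left(|z|^2|R|+|z||n|(|\xi|+|z|^2)\right).
\]
By \eqref{e:m}, $|z|^2|R|\lesssim\sqrt\eta\,(|z|^4+D^2)$. By \eqref{e:small}, \eqref{e:F}, and \eqref{e:xi},
\[
|z||n|(|\xi|+|z|^2)\lesssim\eta^3(|z|^2+D)(\eta^{-1/2}E^{1/2}+|z|^2)\lesssim\eta^{3/2}\left(|z|^4+D^2+\eta^2E\right).\qedhere
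\]
\end{proof}

\section{Conclusion of the proof}\label{s:conclusion}

\begin{proposition}\label{p:time}
If $\eta$ is sufficiently small, then
\[
\int_\R\left(|z(t)|^4+E(t)\right)\mathrm dt\lesssim\eta^{-3}\eps^2 .
\]
\end{proposition}

\begin{proof}
Let $\omega=e^{-3\eta y}$ and $\mathcal M=\int\omega u\dot u$. By \eqref{e:u},
\[
\dot{\mathcal M}=\int\omega\left(\dot u^2-u_y^2+3\eta uu_y-(4-6s^2+6Hu+2u^2)u^2+uF\right).
\]
Using \eqref{e:small}, \eqref{e:local}, and \eqref{e:F}, we obtain
\begin{equation}\label{e:M}
\dot{\mathcal M}\ge E-C\left(\eta^{-2}D^2+|z|^4\right).
\end{equation}
Moreover, \eqref{e:small} and \eqref{e:xi} give $|\mathcal I|\lesssim\eta^{-1}\eps^2$ and $|\mathcal J|+|\mathcal M|\lesssim\eps^2$ for all $t$.

Fix $T>0$ and put $A=\int_{-T}^T|z|^4\dd t<\infty$. Integrating Lemma \ref{l:I}, and then \eqref{e:M}, we find
\[
\int_{-T}^T\left(D^2+\eta^2E\right)\mathrm dt\lesssim\eta^{-1}\eps^2+A .
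\]
Integrating Lemma \ref{l:J} then gives $A\lesssim\eta^{-1/2}\eps^2+\sqrt\eta\,A$. For $\eta$ small the last term is absorbed on the left, and we let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{t:main}}]
Fix $\eta$ as in Proposition \ref{p:time}, and take $\delta=\eps_0=\eta^3$ in the rescaled variables. The solution is global by Proposition \ref{p:orbit}. With $\omega$ as above, let
\[
\mathcal H=\int\omega\left(\dot\vp^2+\vp_y^2+\vp^2\right).
\]
Since $\mathcal H\lesssim E+|z|^2$ and $E\lesssim1$, Proposition \ref{p:time} shows that $\mathcal H\in L^2(\R)$. On the other hand,
\[
\dot{\mathcal H}=2\int\omega\dot\vp\,(\ddot\vp-\vp_{yy}+\vp)+6\eta\int\omega\dot\vp\vp_y
\]
is bounded, by Proposition \ref{p:orbit} and the estimate $\|\ddot\vp-\vp_{yy}\|\lesssim\|\vp\|_{H^1}$, which follows from \eqref{e:vp}. A square-integrable Lipschitz function on $\R$ tends to zero at infinity, so $\mathcal H(t)\to0$ as $t\to\pm\infty$. Since $\vp$ is odd and $\omega$ is bounded below on bounded intervals, the theorem follows.
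\end{proof}

\end{document}
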